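\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}{Definition}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\Dom}{Dom}
\newenvironment{pf}{\noindent{\sl Proof}\ \ }{\hfill{\it q.e.d.}\medskip}

\begin{document}

\begin{center}
{\Large On Quantum Lengths and Thurston's Circle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Chekhov and Penner quantized Thurston's boundary for the once-punctured torus by arguing that the quantum length of a curve, divided by its graph length, has a weak limit as the curve approaches a projective measured foliation. This paper recalls their setting and gives a short proof of their theorem. It rests on two facts: quantum length is additive along the Farey tree up to an error which stays bounded on each state, and under repeated Dehn twists it grows at a rate equal to the length of the twisting curve. Both come from the positivity of the quantum flip. The limit is found to exist strongly, on the whole common domain of the length operators, for every value of Planck's constant and of the boundary length.
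\end{abstract}

\section{Introduction}

Geodesic lengths are the basic observables when Teichm\"uller space is regarded as a phase space, as it is in three-dimensional gravity and in Liouville theory. In the quantization of Chekhov and Fock \cite{ChF}, the length of a simple closed curve becomes a positive unbounded operator. The spectrum of this operator was found by Kashaev \cite{Kash} and studied rigorously by Faddeev and Takhtajan \cite{FT}; see \cite{Tesch,Kim} for general surfaces.

Classically, length extends continuously from curves to measured foliations. For the punctured torus there is a short proof by convexity, due to McShane and Rivin \cite{MR} and to Fock \cite{Fock}, but it depends upon hyperbolic geometry. The main theorem of Chekhov and Penner \cite[Section~5.2]{CP} asserts that the extension survives quantization: the ratio of proper length to graph length converges weakly along every approximating sequence of multicurves.

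Their argument is the only one known to us in the quantum case. It uses a recursion for quantum-ordered words, the skein relations, Kashaev's eigenfunctions, and an analysis by cases of the approach to an asymptotic regime of large shear coordinates. Its authors caution that some of its spectral manipulations are formal.

None of these tools is needed here. Write $\ell_a$ for the proper length of the curve of homology class $a$, and fix a state $\psi$. We shall show that, as the basis $(a,b)$ runs over a branch of the Farey tree,
\begin{gather}
\sup_{(a,b)}\|(\ell_{a+b}-\ell_a-\ell_b)\psi\|<\infty,\tag{A}\\
\tfrac1n\,\ell_{b+na}\psi\to\ell_a\psi\quad\text{and}\quad
\tfrac1n\,\ell_{a+nb}\psi\to\ell_b\psi\quad\text{as }n\to\infty.\tag{B}
\end{gather}
Any vector-valued function with these two properties extends continuously to all slopes, for elementary reasons. Since (A) asks only for a bounded error, no asymptotic regime has to be reached.

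Several ingredients are borrowed. The classical form of (A) is the idea of Appendix~A of \cite{CP}, and for Markov numbers it is found in Zagier \cite{Zag}. The need for (B) at rational slopes, and the fact that a flip increases certain exponentials, are also pointed out in \cite{CP}. To estimate logarithms of operators we use coherent states in the manner of Berezin and Lieb \cite{Ber,Lieb}, presented by the doubling device which goes back to Arthurs and Kelly \cite{AK}. Laptev, Schimmer and Takhtajan \cite{LST} have applied coherent states to such sums of exponentials in order to count eigenvalues. The monotone iteration behind (B) is familiar from the matrix equation studied in \cite{AMT}.

Section~2 recalls the classical torus and chooses coordinates, and Section~3 describes its quantization. The theorem is stated and proved in Section~4, and Section~5 contains closing remarks. Appendix~A proves, with its domains, the one standard identity for the quantum dilogarithm that we use.

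\section{The classical torus}

\subsection{Spines and geodesic functions}

Let $F$ be a torus with one puncture or hole. A cubic spine of $F$ has three cyclically ordered edges, which we identify with their shear coordinates $X,Y,Z$. We write $X+Y+Z=4c$, so that $c=0$ for a puncture. The simple closed edge-path $\gamma_X$ avoiding $X$ is called {\it graph simple}. Its geodesic function, twice the hyperbolic cosine of half its length, is
\begin{equation}\label{GX}
G_X=e^{-(Y+Z)/2}+e^{(Z-Y)/2}+e^{(Y+Z)/2},
\end{equation}
and cyclically for $\gamma_Y,\gamma_Z$. The flip along $Z$ produces the spine with cyclically ordered coordinates
\begin{equation}\label{flip}
\bigl(X+2\phi(Z),\ -Z,\ Y-2\phi(-Z)\bigr),
\end{equation}
where $\phi(z)=\log(1+e^z)$. Notice that $\phi(z)-\phi(-z)=z$.

Multicurves correspond to nonzero vectors $\pm v\in H_1(F;\mathbb Z)=\mathbb Z^2$, and curves to primitive vectors. The graph simple curves of a spine are $\pm a,\pm b,\pm(a+b)$ for some basis $(a,b)$, and a flip replaces the curve avoiding the flipped edge. Spines and flips are the vertices and edges of the Farey tree, in which the spines having a given graph simple curve form a line.

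\subsection{Frames}

\begin{defin}{\rm
A {\it frame} is a spine together with a choice of the edge to be called $X$. It is labelled by the classes $(a,b)$ of $\gamma_X,\gamma_Y$, oriented so that $\gamma_Z$ has class $\pm(a+b)$. Its {\it children} are the frames $(a,a+b)$ and $(a+b,b)$ obtained by flipping $Y$ and $X$ respectively. The {\it branch} of a frame consists of the frame and all its descendants, and its {\it cone} is $\RR_{\ge0}a+\RR_{\ge0}b$.}
\end{defin}

By Euclid's algorithm, each primitive vector interior to the cone of a frame equals $a'+b'$ for some $(a',b')$ in its branch. The three frames of one spine can be labelled $(a,b)$, $(b,-a-b)$, $(-a-b,a)$, so their cones cover $\RR^2$.

In each frame we use the coordinates
\[
p=(Y+Z)/2=2c-X/2,\qquad r=-(X+Z)/2=Y/2-2c .
\]
Formula (\ref{GX}) becomes
\begin{equation}\label{G}
\begin{gathered}
G_a=e^p+e^{-p}+e^{p-2r-4c},\qquad G_b=e^r+e^{-r}+e^{r-2p+4c},\\
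G_{a+b}=e^{p+r}+e^{p-r-4c}+e^{r-p+4c}.
\end{gathered}
\end{equation}
By (\ref{flip}), the child $(a,a+b)$ has shear coordinates $(X-2\phi(-Y),Z+2\phi(Y),-Y)$, that is,
\begin{equation}\label{child}
p'=p+\phi(z),\qquad r'=r+p',\qquad\text{where } z=-2r-4c .
\end{equation}
The formulas for the other child arise from the symmetry $a\leftrightarrow b$, $p\leftrightarrow r$, $c\leftrightarrow-c$, which preserves (\ref{G}).

\subsection{Measured foliations and graph length}\label{fol}

Fix a spine $\Gamma$ with frame $(a,b)$. The multicurve $v$ traverses its three edges
\[
m_X=|\det(v,a)|,\qquad m_Y=|\det(v,b)|,\qquad m_Z=|\det(v,a+b)|
\]
times. A {\it graph length} ${\rm g.l.}(v)$ is a linear combination of these numbers, and hence is a continuous homogeneous function on $\RR^2$.

The foliation-shear coordinates $\vec\zeta$ are the cyclic differences of $m_X,m_Y,m_Z$. Since one of the $m$'s is the sum of the other two, $\pm v\mapsto\vec\zeta$ is a homogeneous homeomorphism from $\RR^2/\pm$ onto the plane $\zeta_X+\zeta_Y+\zeta_Z=0$. A point $P\vec\zeta$ of Thurston's circle is a ray in this plane, and thus corresponds to a unit vector $\pm\theta\in\RR^2$. An {\it approximating sequence} for $P\vec\zeta$ is a sequence of multicurves $v_\beta$ whose rays converge to $P\vec\zeta$. Equivalently, $v_\beta/\|v_\beta\|\to\theta$ for a suitable choice of signs.

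\section{Quantization}

\subsection{Positive operators}

For a positive self-adjoint operator $A$, put $Q(A)=\Dom A^{1/2}$ and $A[\psi]=\|A^{1/2}\psi\|^2$, with $A[\psi]=\infty$ outside $Q(A)$. We write $A\le B$ if $A[\psi]\le B[\psi]$ for all $\psi$. Sums of exponentials are always form sums, that is, $(A+B)[\psi]=A[\psi]+B[\psi]$. We shall use three standard facts.

First, $A\le B$ implies $(B+t)^{-1}\le(A+t)^{-1}$ for $t>0$ \cite[Chapter~VI]{Kato}, and hence also for $t=0$ if $A$ is injective.

Second, for $x\ge1$ we have
\[
(\arccosh x)^2=2\int_1^\infty\Bigl(\frac1{1+t}-\frac1{x+t}\Bigr)\arccosh t\,dt,
\]
since both sides vanish at $1$ and have derivative $2\int_0^\infty(x+\cosh u)^{-1}du$. Therefore
\begin{equation}\label{mono}
1\le A\le B\quad\text{implies}\quad\|\arccosh(A)\psi\|\le\|\arccosh(B)\psi\| .
\end{equation}

Third is Heinz's inequality \cite{Heinz}: if $K$ is a contraction between two Hilbert spaces and $B[K\psi]\le kA[\psi]$ for all $\psi$, then $B^t[K\psi]\le k^tA^t[\psi]$ for all $\psi$ and $0\le t\le1$.

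\subsection{Quantum flips and quantum geodesics}

Fix $\hbar>0$ and $c\in\RR$. A {\it canonical pair} is a pair of operators unitarily equivalent to nonzero multiples of position and momentum on $\HH=L^2(\RR)$. Following \cite{ChF,CP}, the coordinates $X,Y$ of $\Gamma$ become a canonical pair with $[X,Y]=4\pi i\hbar$, and $Z=4c-X-Y$. Thus $[p,r]=-\pi i\hbar$. Put
\[
\DD=\Dom X\cap\Dom Y=\Dom p\cap\Dom r .
\]
Real affine combinations of $p,r$ are essentially self-adjoint on $\DD$ and are identified with their closures. Flips are given by (\ref{flip}) with Faddeev's function \cite{Fad}
\begin{equation}\label{phi}
\phi(z)=-\frac{\pi\hbar}2\int_{\RR+i\varepsilon}\frac{e^{-ikz}\,dk}{\sinh(\pi k)\sinh(\pi\hbar k)},
\qquad 0<\varepsilon<\min(1,1/\hbar).
\end{equation}
On the real axis this function is real, grows at most linearly, and again satisfies $\phi(z)-\phi(-z)=z$, so (\ref{child}) remains valid.

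The passage $(p,r)\mapsto(p',r)\mapsto(p',r')$ in (\ref{child}) is conjugation by a unimodular function of $r$ followed by conjugation by one of $p'$. Each step adds to one member of the pair a function of at most linear growth of the other, and so preserves the intersection of their domains. Hence {\sl in every frame, $(p,r)$ is a canonical pair with the same commutator and the same domain $\DD$.}

All else that we need of $\phi$ is the following well-known identity (cf.\ \cite{Wor}, and \cite{DSSV} for form sums in this context), which is proved in Appendix~A.

\begin{lemma}\label{dilog}
If $(u,z)$ is a canonical pair with $[u,z]=\pm2\pi i\hbar$, then
\[
e^{u+\phi(z)}=e^u+e^{u+z}\ \ge\ e^{u+z/2}.
\]
\end{lemma}

Quantum geodesics are natural under flips. Thus the operator $G_a\ge2$ of a curve $a$ is given by (\ref{GX}) in any spine where $a$ is graph simple.\footnote{This trinomial is essentially self-adjoint on a space spanned by Gaussians times polynomials \cite[Section~4]{FT}, so the form sum is the usual operator, whose spectral expansion is used in \cite{CP}.} To see directly that the spine does not matter, apply Lemma~\ref{dilog} with $u=p$ and then with $u=-p'$:
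\[
e^{-p}+e^p+e^{p+z}=e^{-p}+e^{p'}=e^{-p'}+e^{-p'+z}+e^{p'}.
\]
Since $-p'+z=p'-2r'-4c$, the two ends are the expressions for $G_a$ in the frames $(a,b)$ and $(a,a+b)$. The same identity for the inverse flip treats the other surviving curve $a+b$.

\section{Quantizing Thurston's circle}

\subsection{Proper length and the main theorem}

\begin{defin}{\rm \cite[Section~5.1]{CP}\ \
The {\it proper length} of the multicurve $v=ka$, where $a$ is primitive and $k\ge1$, is ${\rm p.l.}(v)=\ell_v=k\arccosh(G_a/2)$.}
\end{defin}

\begin{theorem}\label{main}
Every $\ell_v$ is defined on $\DD$, and for each $\psi\in\DD$ the map $v\mapsto\ell_v\psi$ extends to a continuous, positively homogeneous map $\RR^2\to\HH$.

Consequently, fix a spine, a projective measured foliation $P\vec\zeta$, and a graph length which does not vanish at $P\vec\zeta$. For every approximating sequence $v_\beta$ and every $\psi\in\DD$, the limit
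\[
\lim_{\beta\to\infty}\frac{{\rm p.l.}(v_\beta)}{{\rm g.l.}(v_\beta)}\,\psi
\]
exists in norm, and in particular weakly. It defines a symmetric operator on $\DD$ which is independent of the sequence and strongly continuous in $P\vec\zeta$. In the classical case, the ratios likewise converge to a real number which depends continuously on $P\vec\zeta$.
\end{theorem}

The nonvanishing of the denominator is implicit in \cite{CP} and is automatic for positive weights. The second paragraph follows from the first by Section~\ref{fol}, the limit being $\ell_\theta\psi/{\rm g.l.}(\theta)$.

\subsection{Proof of the theorem}

It suffices to extend $\ell_v\psi$ over the cone of each of the three frames of $\Gamma$. Fix one of them, $(a_0,b_0)$. From now on all frames belong to its branch.

\subsubsection{Almost additive functions on the Farey tree}

\begin{lemma}\label{farey}
Let $f$ be a homogeneous function from the nonzero integral vectors in the cone of $(a_0,b_0)$ to a Banach space. Suppose that there is a constant $M$ so that, for every frame $(a,b)$,
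\[
\|f(a+b)-f(a)-f(b)\|\le M,\qquad \tfrac1nf(b+na)\to f(a),\qquad\tfrac1nf(a+nb)\to f(b).
\]
Then $f$ has a continuous homogeneous extension to the cone.
\end{lemma}

\begin{pf}
Let $|v|$ be the linear function with $|a_0|=|b_0|=1$. By homogeneity, regard $f$ as defined at the rational points of the segment $|v|=1$. We must show that it has a limit at every point $\theta$ of the segment, equal to $f(\theta)$ if $\theta$ is rational.

For a frame $(a,b)$ and coprime $m,n\ge0$, we have
\[
\|f(ma+nb)-mf(a)-nf(b)\|\le M(m+n-1).
\]
This follows by induction on $m+n$, upon writing $ma+nb=a'+b'$ with $(a',b')$ in the branch of $(a,b)$. Thus, if $f_{a,b}$ is the linear map agreeing with $f$ at $a$ and $b$, then
\begin{equation}\label{lin}
\|f(v)-f_{a,b}(v)\|\le M/\min(|a|,|b|)
\end{equation}
at all rational points $v$ of the segment which lie in the cone of $(a,b)$.

An irrational $\theta$ is interior to cones with $\min(|a|,|b|)$ arbitrarily large. Since $f_{a,b}$ is continuous, (\ref{lin}) gives Cauchy's criterion at $\theta$.

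Now let $\theta=a/|a|$ with $a$ primitive. On either side of $\theta$ within the segment lies the cone of a frame containing $a$, say $(a,b)$, the case $(b,a)$ being symmetric. Put $b_n=b+na$. A rational point $v\ne\theta$ of this cone lies in the cone of a frame $(b_{n+1},b_n)$, where $n\to\infty$ as $v\to\theta$. By (\ref{lin}), $f(v)$ is within $M/|b_n|$ of a convex combination of $f(b_n)/|b_n|$ and $f(b_{n+1})/|b_{n+1}|$. Both of these tend to $f(a)/|a|$.
\end{pf}

It remains to show that the $\ell_v$ are defined on $\DD$ and satisfy (A) and (B) there.

\subsubsection{The error in additivity}

In each frame, put
\[
J=1+e^{c-p}+e^{-c-r}.
\]
We write $A\approx B$ if $A$ and $B$ are defined on $\DD$ and differ there by an operator whose norm is bounded in terms of $\hbar$ and $c$ alone.

\begin{lemma}\label{log}
In every frame, $\DD$ is a core for $\ell_a$, $\ell_b$, $\ell_{a+b}$ and $\log J$, and
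\[
\ell_a\approx p+2\log J,\qquad\ell_b\approx r+2\log J,\qquad\ell_{a+b}\approx p+r+2\log J .
\]
\end{lemma}

\begin{pf}
Since $0\le\log x-\arccosh(x/2)\le\log2$ for $x\ge2$, we may replace each $\ell$ by $\log G$. Let $S\ge1$ be one of $J,G_a,G_b,G_{a+b}$. If $p,r$ were numbers, then $\log S$ would be within a constant of the largest exponent in $S$. By (\ref{G}), it would thus be within a constant of, respectively,
\begin{equation}\label{trop}
m,\qquad p+2m,\qquad r+2m,\qquad p+r+2m,\qquad\text{where }m=\max(0,-p,-r).
\end{equation}

To reduce to this case, consider on $\HH\otimes\HH$ the operators
\[
\tilde p=p\otimes1+1\otimes p,\qquad\tilde r=r\otimes1-1\otimes r,
\]
which commute strongly by the Weyl relations. A tilde will denote the substitution of $\tilde p,\tilde r$ for $p,r$. Define an isometry by $V\psi=\psi\otimes\Omega$, where $\Omega$ is the standard unit Gaussian for the pair $(p,r)$. For $\lambda=\alpha p+\beta r+\delta$ with real coefficients, we have
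\begin{equation}\label{V}
e^{\tilde\lambda}[V\psi]=k_\lambda\,e^\lambda[\psi],\qquad
e^\lambda[V^*\Psi]\le k_{-\lambda}\,e^{\tilde\lambda}[\Psi],
\end{equation}
where $k_\lambda=e^{\alpha p-\beta r}[\Omega]<\infty$. The first relation holds since $e^{\tilde\lambda}=e^\lambda\otimes e^{\alpha p-\beta r}$. The second is dual to the first for $-\lambda$: if $\eta\in Q(e^\lambda)$, then
\[
|\langle V^*\Psi,e^{\lambda/2}\eta\rangle|^2\le e^{\tilde\lambda}[\Psi]\;e^{-\tilde\lambda}[Ve^{\lambda/2}\eta]
=k_{-\lambda}\,e^{\tilde\lambda}[\Psi]\,\|\eta\|^2 .
\]
Summing (\ref{V}) over the three terms of $S$ gives a constant $k=k(\hbar)\ge1$ with
\begin{equation}\label{VS}
\tilde S[V\psi]\le kS[\psi],\qquad S[V^*\Psi]\le k\tilde S[\Psi].
\end{equation}
Heinz's inequality for $V$ and for $V^*$, together with $V^*V=1$, now yields
\[
k^{-t}S^t[\psi]\le\tilde S^t[V\psi]\le k^tS^t[\psi],\qquad0\le t\le1 .
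\]
Equality holds at $t=0$. Differentiating there, we find for $\psi\in Q(S)$ that
\[
\bigl|\langle\psi,(\log S)\psi\rangle-\langle V\psi,(\log\tilde S)V\psi\rangle\bigr|\le\|\psi\|^2\log k .
\]

Let $\mu$ be the entry of (\ref{trop}) belonging to $S$, so that $\log\tilde S-\tilde\mu$ is bounded. The operator $V^*\tilde\mu V$ is symmetric on its natural domain, which contains both $Q(S)$ and $\DD$. By polarization, $\log S=V^*\tilde\mu V+B$ on $Q(S)$, where $B$ is symmetric and bounded in terms of $\hbar,c$. As $Q(S)$ is a core for $\log S$, the symmetric operator $V^*\tilde\mu V+B$ is a restriction of $\log S$. Hence $\log S\approx V^*\tilde\mu V$. Since $V^*\tilde pV=p$ and $V^*\tilde rV=r$ on $\DD$, the three relations follow from (\ref{trop}).

Finally, let $\psi\in Q(S)$, and let $E_j$ be the spectral projection of $(\tilde p,\tilde r)$ for the disk of radius $j$. By (\ref{V}), the vector $V^*E_jV\psi$ lies in every $Q(e^\lambda)$, and so in $\DD$. By (\ref{VS}), it tends to $\psi$ in the norm $S[\,\cdot\,]^{1/2}$, which dominates the graph norm of $\log S$. Thus $\DD$ is a core.
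\end{pf}

It follows that $\ell_a+\ell_b-\ell_{a+b}\approx2\log J$, and we next bound $J$ along the branch. Write $J=1+U^{-1}+W^{-1}$ with $U=e^{p-c}$ and $W=e^{r+c}$. For the child (\ref{child}), Lemma~\ref{dilog} with $u=p$ and with $u=p+r$ gives
\[
e^{p'}\ge e^p,\qquad e^{r'}\ge e^{p+r+z/2}=e^{p-2c}.
\]
In other words, $U',W'\ge U$. For the other child, $U',W'\ge W$ by symmetry. By induction, in every frame each of $U,W$ dominates one of the operators $U_0,W_0$ of $(a_0,b_0)$. Taking inverses, we get $J\le2J_0$. Now (\ref{mono}) gives, for $\psi\in\DD$,
\begin{equation}\label{J}
\|(\log J)\psi\|\le\|\arccosh(J)\psi\|\le\|\arccosh(2J_0)\psi\|\le\|\log(4J_0)\psi\|<\infty .
\end{equation}
This bound does not depend on the frame, and (A) is proved.

\subsubsection{Iterated Dehn twists}

By symmetry, it suffices to prove the first limit in (B). Let $p_n,r_n$ be the coordinates of the frame $(a,b+na)$, and put $G=G_a$ and $T_n=e^{p_n-2r_n-4c}$. By (\ref{G}), (\ref{child}) and Lemma~\ref{dilog},
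\begin{equation}\label{twist}
G=2\cosh p_n+T_n,\qquad e^{p_{n+1}}=e^{p_n}+T_n,\qquad r_{n+1}=r_n+p_{n+1}.
\end{equation}
For numbers, this says that $p_n$ increases to a limit $P$, that $T_n\to0$, and hence that $G=2\cosh P$. The same is true of operators.

\begin{lemma}\label{limit}
There is a self-adjoint operator $P$ with $|P|=\ell_a$ such that $p_n\psi\to P\psi$ for all $\psi\in\Dom\ell_a$.
\end{lemma}

\begin{pf}
By (\ref{twist}) we have $e^{p_0}\le e^{p_1}\le\dots\le G$ and $\sum_nT_n[\xi]\le G[\xi]$, so $T_n[\xi]\to0$ for $\xi\in Q(G)$. The operators $(1+e^{p_n})^{-1}$ decrease to a strong limit lying between $(1+G)^{-1}$ and $(1+e^{p_0})^{-1}$. This limit has neither $0$ nor $1$ as an eigenvalue, so it equals $(1+e^P)^{-1}$ for a self-adjoint $P$. By polynomial approximation, $h(p_n)\to h(P)$ strongly for every continuous $h$ vanishing at infinity.

Let $g(t)=e^{-t^2}$. When $p_n$ acts by multiplication, $Q(T_n)$ is the Hardy space of a horizontal strip, and $T_n[\,\cdot\,]$ is the squared $L^2$ norm on its far edge (see Appendix~A). Since $g$ is bounded on this strip, $T_n[g(p_n)\xi]\le CT_n[\xi]$ with $C$ independent of $n$. For $\xi\in Q(G)$ and $\psi\in\Dom G$, we therefore have $g(p_n)\xi\in Q(G)$ and
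\[
\langle g(p_n)\xi,G\psi\rangle=\langle(2g\cosh)(p_n)\xi,\psi\rangle+\langle T_n^{1/2}g(p_n)\xi,T_n^{1/2}\psi\rangle,
\]
where the last term tends to zero. In the limit, $g(P)G\psi=(2g\cosh)(P)\psi$. As $g>0$, this means that $2\cosh P$ extends $G$. Both are self-adjoint, so they are equal, and $|P|=\ell_a$.

Now let $\psi\in\Dom\ell_a$. From $\cosh p_n\le G/2$ and (\ref{mono}), we get
\begin{equation}\label{pn}
\|p_n\psi\|\le\|\ell_a\psi\|=\|P\psi\| .
\end{equation}
For $\xi\in\HH$ and $h$ continuous of compact support, it follows that
\[
\langle h(P)\xi,p_n\psi\rangle=\langle p_nh(p_n)\xi,\psi\rangle+o(1)\to\langle h(P)\xi,P\psi\rangle .
\]
The vectors $h(P)\xi$ are dense, so $p_n\psi\to P\psi$ weakly, and then in norm by (\ref{pn}).
\end{pf}

Let $\psi\in\DD$. By Lemma~\ref{log}, (\ref{J}) and (\ref{twist}),
\[
\ell_{b+na}\psi=r_n\psi+O(1)=(p_1+\dots+p_n)\psi+O(1),
\]
so $\frac1n\ell_{b+na}\psi\to P\psi$. Lengths are positive, and hence $\langle\psi,P\psi\rangle\ge0$ on $\DD$. But $\DD$ is a core for $\ell_a=|P|$, and therefore for $P$. Thus $P\ge0$ and $P=\ell_a$, which proves (B).

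Lemma~\ref{farey} with $f(v)=\ell_v\psi$ now gives the quantum case of Theorem~\ref{main}. The classical case is the same argument with numbers in place of operators: Lemma~\ref{dilog} is then obvious, Lemma~\ref{log} is (\ref{trop}), and Lemma~\ref{limit} is the observation following (\ref{twist}).\hfill{\it q.e.d.}

\section{Conclusion}

The domain in Theorem~\ref{main} is the largest on which all the length operators act. Indeed, (\ref{G}) and (\ref{mono}) give $\|p\psi\|\le\|\ell_a\psi\|$ and $\|r\psi\|\le\|\ell_b\psi\|$, so $\DD=\bigcap_v\Dom\ell_v$. Neither $\DD$ nor the operator $\ell_\theta$ attached to a measured foliation $\theta$ depends on the spine, which enters only through the scalar ${\rm g.l.}(\theta)$. Each $\ell_\theta$ is positive and so has a Friedrichs extension. We have not determined whether it is essentially self-adjoint on $\DD$ when $\theta$ has irrational slope.

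The method of Lemma~\ref{log} is not tied to a single canonical pair and may be of use for other surfaces. The inequality $J\le2J_0$ and the reduction to the Farey tree, on the other hand, use the combinatorics of the torus, and we make no claim in higher genus.

\appendix
\section*{Appendix A\quad Proof of Lemma~\ref{dilog}}

The integral (\ref{phi}) is holomorphic for $|{\rm Im}\,z|<\pi(1+\hbar)$, and it is $O(e^{\varepsilon{\rm Re}\,z})$ for $|{\rm Im}\,z|\le\pi\hbar$. Taking residues gives
\[
\phi(z)-\phi(-z)=z,\qquad\phi(x+i\pi\hbar)-\phi(x-i\pi\hbar)=\frac{2\pi i\hbar}{1+e^{-x}} .
\]
The first relation shows that ${\rm Re}\,\phi(x+iy)-\max(x,0)$ is bounded for $|y|\le\pi\hbar$. Integrating the second from $-\infty$ gives
\[
\frac1{\pi\hbar}\int_0^{\pi\hbar}{\rm Re}\,\phi(x+it)\,dt=\log(1+e^x).
\]

We may take $z$ to be multiplication by $x$ and $u=2\pi i\hbar\,d/dx$, since complex conjugation gives the other sign. By the Paley--Wiener theorem, $Q(e^u)$ is the Hardy space of the strip $0<y<\pi\hbar$, and $e^u[\psi]=\int|\psi(x+i\pi\hbar)|^2dx$.

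Let $f$ be one of the functions $0$, $z/2$, $z$, $\phi(z)$. Then $u+f(z)=E^{-1}uE$, where $E(x)=\exp\bigl(\frac1{2\pi i\hbar}\int_0^xf\bigr)$ is unimodular on $\RR$ and is holomorphic and nonzero on the closed strip. Its squared modulus there is
\[
w_f(x,y)=\exp\Bigl(\frac1{\pi\hbar}\int_0^y{\rm Re}\,f(x+it)\,dt\Bigr).
\]
Hence $Q(e^{u+f(z)})$ consists of the boundary values of those holomorphic functions on the strip for which $\sup_y\int|\psi(x+iy)|^2w_f(x,y)\,dx$ is finite, and $e^{u+f(z)}[\psi]$ is the value of this integral at $y=\pi\hbar$.

Now $w_0=1$ and $w_z=e^{xy/\pi\hbar}$. By the first paragraph, the ratio $w_\phi/(w_0+w_z)$ lies between two positive constants on the strip and equals $1$ at $y=\pi\hbar$. The forms of $e^{u+\phi(z)}$ and $e^u+e^{u+z}$ therefore have the same domain and the same values. The inequality follows from $w_{z/2}=\sqrt{w_z}\le w_0+w_z$.\hfill{\it q.e.d.}

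\begin{thebibliography}{99}

\bibitem{ChF} L.~Chekhov and V.~Fock, A quantum Teichm\"uller space, {\it Theor. Math. Phys.} {\bf 120} (1999), 1245--1259.

\bibitem{Kash} R.~M.~Kashaev, On the spectrum of Dehn twists in quantum Teichm\"uller theory, arXiv:math/0008148.

\bibitem{FT} L.~D.~Faddeev and L.~A.~Takhtajan, On the spectral theory of one functional-difference operator from conformal field theory, arXiv:1408.0307.

\bibitem{Tesch} J.~Teschner, An analog of a modular functor from quantized Teichm\"uller theory, arXiv:math/0510174.

\bibitem{Kim} H.~K.~Kim, Quantized geodesic lengths for Teichm\"uller spaces: algebraic aspects, {\it SIGMA} {\bf 22} (2026), 037.

\bibitem{MR} G.~McShane and I.~Rivin, A norm on homology of surfaces and counting simple geodesics, {\it Internat. Math. Res. Notices} (1995), 61--69.

\bibitem{Fock} V.~V.~Fock, Dual Teichm\"uller spaces, arXiv:dg-ga/9702018.

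\bibitem{CP} L.~Chekhov and R.~C.~Penner, On quantizing Teichm\"uller and Thurston theories, arXiv:math/0403247; also in {\it Handbook of Teichm\"uller Theory}, Vol.~I, EMS, 2007.

\bibitem{Zag} D.~Zagier, On the number of Markoff numbers below a given bound, {\it Math. Comp.} {\bf 39} (1982), 709--723.

\bibitem{Ber} F.~A.~Berezin, Covariant and contravariant symbols of operators, {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 36} (1972), 1134--1167.

\bibitem{Lieb} E.~H.~Lieb, The classical limit of quantum spin systems, {\it Comm. Math. Phys.} {\bf 31} (1973), 327--340.

\bibitem{AK} E.~Arthurs and J.~L.~Kelly, On the simultaneous measurement of a pair of conjugate observables, {\it Bell System Tech. J.} {\bf 44} (1965), 725--729.

\bibitem{LST} A.~Laptev, L.~Schimmer and L.~A.~Takhtajan, Weyl type asymptotics and bounds for the eigenvalues of functional-difference operators for mirror curves, arXiv:1510.00045.

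\bibitem{AMT} W.~N.~Anderson, T.~D.~Morley and G.~E.~Trapp, Positive solutions to $X=A-BX^{-1}B^*$, {\it Linear Algebra Appl.} {\bf 134} (1990), 53--62.

\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Heinz} T.~Kato, A generalization of the Heinz inequality, {\it Proc. Japan Acad.} {\bf 37} (1961), 305--308.

\bibitem{Fad} L.~D.~Faddeev, Discrete Heisenberg--Weyl group and modular group, {\it Lett. Math. Phys.} {\bf 34} (1995), 249--254.

\bibitem{Wor} S.~L.~Woronowicz, Quantum exponential function, {\it Rev. Math. Phys.} {\bf 12} (2000), 873--920.

\bibitem{DSSV} K.~De~Commer, G.~Schrader, A.~Shapiro and C.~Voigt, Quantum $SL^+(N,\RR)$ as a locally compact quantum group, arXiv:2512.21579.

\end{thebibliography}

\end{document}
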